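\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\cH{{\mathcal H}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\title[A short proof of GWP for Maxwell--Schr\"odinger]{A short proof of global well-posedness for the non-linear Maxwell--Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Marcati and Scandone proved that the three-dimensional Maxwell--Schr\"odinger system with a defocusing power $1<\gamma\le3$ is globally well-posed in $H^2\times H^\sigma\times H^{\sigma-1}$ for $\frac43\le\sigma<3$, with polynomial growth of the norm for $2<\gamma<3$ and exponential growth for $\gamma=3$. We give a short, self-contained proof of this theorem.

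A multiplicative form of the Koch--Tzvetkov estimate lets us treat the whole magnetic term as an $L^2$ forcing in the free Schr\"odinger equation. One energy inequality then covers all the powers, and the solution is obtained at once for all times as a strong limit of truncated solutions. The argument also extends the polynomial bound to $1<\gamma\le2$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the Coulomb gauge Maxwell--Schr\"odinger system with a defocusing power,
\begin{equation}\label{MS}
\begin{cases}
i\d_tu=-\Delta_Au+\phi u+|u|^{\gamma-1}u,\\
\square A=\PP J,\\
(u,A,\d_tA)(0)=(u_0,A_0,A_1),\qquad \diver A_0=\diver A_1=0,
\end{cases}
\end{equation}
where $u(t,x)\in\C$, $A(t,x)\in\R^3$ and $x\in\R^3$. Here $\square=\d_t^2-\Delta$, $\nabla_A=\nabla-iA$, $\Delta_A=\nabla_A\cdot\nabla_A$, and $\PP$ is the orthogonal projection onto solenoidal fields. The electric potential and the current are
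\[
\phi=\phi(u)=(-\Delta)^{-1}|u|^2,\qquad J=J(u,A)=2\IM(\bar u\nabla_Au).
\]
The system models a quantum plasma coupled to its own electromagnetic field, and the power term accounts for pressure \cite{SE,ADM}. Its charge and energy are $\mathcal Q=\|u\|_{L^2}^2$ and
\[
\mathcal E=\int_{\R^3}|\nabla_Au|^2+\frac12\big(|\d_tA|^2+|\nabla A|^2+|\nabla\phi|^2\big)+\frac2{\gamma+1}|u|^{\gamma+1}\,dx .
\]

Without the power term, \eqref{MS} is the classical Maxwell--Schr\"odinger system. For that system, smooth local solutions go back to Nakamitsu and Tsutsumi \cite{NT}, and global weak solutions to Guo, Nakamitsu and Strauss \cite{GNS}. Nakamura and Wada \cite{NW1,NW2} proved local and then global well-posedness above the energy space, and Bejenaru and Tataru \cite{BT} reached the energy space itself.

With the power term, local results were obtained in \cite{ADM,GS}. The obstacle to a global theory is that the term $A\cdot\nabla u$ costs derivatives in the Strichartz estimates, which are needed to control the power. Antonelli, Marcati and Scandone \cite{AMS} overcame this for $\gamma\le3$. They combined a magnetic Strichartz estimate with loss, extending one from \cite{NW2}, with a modified energy of the kind introduced by Planchon, Tzvetkov and Visciglia \cite{PTV}. The same magnetic estimate is used in their later work \cite{AMS2}. We know of no other proof of their theorem.

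To state it, let $\Sigma^\sigma$ be the space of pairs of solenoidal fields in $H^\sigma\times H^{\sigma-1}$, and let $M^{s,\sigma}=H^s\times\Sigma^\sigma$. For $1<\gamma<3$ put
\[
\kappa=\frac1{\min\{\gamma-1,\,3-\gamma\}},
\]
so that $\kappa=1/(3-\gamma)$ when $2\le\gamma<3$.

\begin{theorem}\label{th:main}
Let $1<\gamma\le3$ and $\frac43\le\sigma<3$. For every $(u_0,A_0,A_1)\in M^{2,\sigma}$, problem \eqref{MS} has exactly one solution with $(u,A,\d_tA)\in C([0,\infty);M^{2,\sigma})$. It has the following properties.
\begin{itemize}
\item[(i)] For each $T>0$, it depends continuously on the data, as a map from $M^{2,\sigma}$ to $C([0,T];M^{2,\sigma})$.
\item[(ii)] $\mathcal Q$ and $\mathcal E$ are constant in time.
\item[(iii)] There are an absolute constant $N$, and a constant $C$ depending only on $\gamma$, $\sigma$ and a bound for the norm of the data, such that for all $T>0$
\begin{equation}\label{growth}
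\sup_{0\le t\le T}\|(u,A,\d_tA)(t)\|_{M^{2,\sigma}}\le
\begin{cases}
C(1+T)^{N\kappa},&1<\gamma<3,\\
C\exp(T^N),&\gamma=3.
\end{cases}
\end{equation}
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{AMS}, together with a polynomial bound for $1<\gamma\le2$. In that range the argument of \cite{AMS} gives a double exponential. Our proof differs from theirs in three ways.

First, we need no dispersive estimate for the magnetic flow. We write the first equation as $i\d_tu+\Delta u=F$ and use the inequality
\begin{equation}\label{intro}
\|u\|_{L^2W^{s,6}}^2\lesssim\|u(0)\|_{H^s}^2+\|u\|_{L^2H^{2s}}\|F\|_{L^2L^2}.
\end{equation}
For $s=\frac12$ it bounds $u$ by the \emph{square root} of $\|A\|_{L^2L^\infty}$, while the wave equation bounds $\|A\|_{L^2L^\infty}$ linearly in terms of $u$. The two bounds close in one step and control $F$ in $L^2L^2$. For $s=1$, \eqref{intro} then gives exactly what the $H^2$ energy estimate requires, without differentiating $F$. This replaces the magnetic estimate and the successive bootstraps of \cite[Sections 2--3]{AMS}. The fractional Leibniz and chain rules and the Kato--Ponce commutator estimate are not used.

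Second, we use the modified energy $\|\d_tu\|_{L^2}^2+\RE\int g_\eps(u)\Delta\bar u\,dx$, where $g_\eps$ is a smoothing of the power. It yields one inequality for all $1<\gamma\le3$. The separate treatment of $\gamma\le2$ by the Brezis--Gallouet--Wainger and Bihari inequalities is no longer needed.

Third, we need neither a local theory for \eqref{MS} nor the magnetic propagator. All estimates are proved for a system in which $u$ is truncated in frequency, so the computations require no density argument. A single convergence statement gives existence, continuity in time and continuous dependence.

Several ideas come from earlier work. Inequality \eqref{intro} is a variant of the estimates on short time intervals in \cite{BGT,KTz,KK,JK}. Its proof is that of \cite[Lemma 2.4]{NW2}, with the number of intervals optimized at each frequency. Discarding gradients in $\PP J$, and passing from a Schr\"odinger estimate to $A\in L^2L^\infty$, are ideas of \cite{NW1,NW2}. Our energy is a variant of those in \cite{PTV,AMS}. Estimating $\d_tu$ in place of $\Delta u$ is Kato's device \cite{Kato}. Solutions are built as Cauchy sequences of approximations in \cite{Ha}, and modified energies are computed on approximate problems in \cite{HOV}. Our last step is a Bona--Smith argument \cite{BS} with smoothing in time. Apart from textbook facts on Sobolev spaces, the only results we quote without proof are the Strichartz estimates for the free Schr\"odinger and Klein--Gordon equations.

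Section \ref{sec:prel} contains the linear estimates and the structure of the current. In Section \ref{sec:apriori} we introduce the truncated system and derive its space-time bounds. Section \ref{sec:growth} proves \eqref{growth} for that system, and Section \ref{sec:gwp} removes the truncation.

\section{Notation and preliminaries}\label{sec:prel}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $W^{s,p}$ for the Bessel potential spaces, $L^q_TX=L^q(0,T;X)$ and $C_TX=C([0,T];X)$. We use the real scalar product $\langle f_1,f_2\rangle=\RE\int f_1\cdot\bar f_2\,dx$. Maps from $\C$ to $\C$ are differentiated as maps of $\R^2$.

The notation $a\lesssim b$ means $a\le Cb$, and $a\lesssim_Tb$ means $a\le C(1+T)^nb$ with an \emph{absolute} exponent $n$. In Sections \ref{sec:apriori} and \ref{sec:growth}, $C$ may depend on $\gamma$, $\sigma$ and a bound for the $M^{2,\sigma}$ norm of the data. It does not depend on time or on the parameters $k$ and $\eps$ introduced there.

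Fix a smooth radial function $\chi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\lambda\in\{1,2,4,\dots\}$ let $S_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$. Let $P_1=S_1$, and $P_\lambda=S_\lambda-S_{\lambda/2}$ for $\lambda\ge2$. We shall use the Littlewood--Paley inequality
\begin{equation}\label{LP}
\|f\|_{W^{s,6}}^2\lesssim\sum_\lambda\lambda^{2s}\|P_\lambda f\|_6^2
\end{equation}
and the endpoint Strichartz estimate $\|e^{it\Delta}f\|_{L^2(\R;L^6)}\lesssim\|f\|_2$ of Keel and Tao \cite{KeT}.

\begin{lemma}\label{le:KT}
Let $I=[t_0,t_1]$, let $u\in C^1(I;H^r)$ for every $r$, and put $f=i\d_tu+\Delta u$. If $a+b=2s$, then, with a constant independent of $I$,
\begin{equation}\label{KT}
\|u\|_{L^2(I;W^{s,6})}^2\lesssim\|u(t_0)\|_{H^s}^2+\|u\|_{L^2(I;H^a)}\|f\|_{L^2(I;H^b)}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $s=a=b=0$, and put $\alpha=\|u\|_{L^2(I;L^2)}$ and $\beta=\|f\|_{L^2(I;L^2)}$. For any interval $I'\subset I$ and any $t'\in I'$, Duhamel's formula and the endpoint estimate give
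\[
\|u\|_{L^2(I';L^6)}^2\lesssim\|u(t')\|_2^2+|I'|\,\|f\|_{L^2(I';L^2)}^2 .
\]
If $|I|\beta\le\alpha$, take $I'=I$ and $t'=t_0$. If $0<\alpha<|I|\beta$, cut $I$ into equal intervals of length $\ell\in[\frac\alpha{2\beta},\frac\alpha\beta]$, and in each of them let $t'$ minimize $\|u(t')\|_2$. Adding the resulting inequalities gives the bound $\ell^{-1}\alpha^2+\ell\beta^2\le3\alpha\beta$. The case $\alpha=0$ is trivial.

In general, apply this to $P_\lambda u$ and multiply by $\lambda^{2s}=\lambda^a\lambda^b$. Then sum over $\lambda$, using \eqref{LP} and the Cauchy--Schwarz inequality.
\end{proof}

We next recall the Strichartz estimates for the Klein--Gordon equation; see \cite{Br,GV}, or \cite[Lemma 2.3]{NW2} for this formulation. Suppose that $\frac1q+\frac1r=\frac1{\tilde q}+\frac1{\tilde r}=\frac12$, with $q,\tilde q\in(2,\infty]$, and $s\in\R$. If $(\square+1)A=f$ with data $(A_0,A_1)$, then
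\begin{equation}\label{KG}
\max_{j=0,1}\|\d_t^jA\|_{L^q_TW^{s-j-2/q,r}}\lesssim\|(A_0,A_1)\|_{H^s\times H^{s-1}}+\|f\|_{L^{\tilde q'}_TW^{s-1+2/\tilde q,\tilde r'}} .
\end{equation}

\begin{lemma}\label{le:wave}
Let $\square A=f$ with data $(A_0,A_1)$, all fields being solenoidal. Then
\begin{align}
\|(A,\d_tA)\|_{C_T\Sigma^s}&\lesssim_T\|(A_0,A_1)\|_{\Sigma^s}+\|f\|_{L^1_TH^{s-1}},\qquad s\in\R,\label{W0}\\
\|A\|_{L^2_TL^\infty}&\lesssim_T\|(A_0,A_1)\|_{\Sigma^{4/3}}+\|f\|_{L^2_TW^{2/5,3/2}},\label{W1}\\
\|\d_tA\|_{L^2_TL^3}&\lesssim_T\|(A_0,A_1)\|_{\Sigma^{4/3}}+\|f\|_{L^2_TW^{2/3,3/2}}.\label{W2}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{W0} follows from Duhamel's formula and the bound $|\sin(t|\xi|)|/|\xi|\lesssim(1+t)/(1+|\xi|)$. For the others, write $(\square+1)A=f+A$. Apply \eqref{KG} with $(\tilde q,\tilde r)=(6,3)$ to the source $f$, and with $(\tilde q,\tilde r)=(\infty,2)$ to the source $A$. Since $W^{s-2/3,3/2}\subset H^{s-2}$, \eqref{W0} controls $\|A\|_{L^1_TH^{s-1}}$. Hence the left side of \eqref{KG} is
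\[
\lesssim_T\|(A_0,A_1)\|_{\Sigma^s}+\|f\|_{L^2_TW^{s-2/3,3/2}}.
\]
For \eqref{W1} take $s=\frac{16}{15}$ and $(q,r)=(\frac{15}7,30)$, and use $W^{2/15,30}\subset L^\infty$. For \eqref{W2} take $s=\frac43$ and $(q,r)=(6,3)$.
\end{proof}

The structure of the current enters through the following lemma.

\begin{lemma}\label{le:J}
Let $u,\tilde u\in H^2$ and $A,\tilde A\in H^1$. If $(p,q)$ is $(2,6)$ or $(6,2)$, then
\begin{equation}\label{Jdiff}
\begin{split}
\|\PP J(u,A)-\PP J(\tilde u,\tilde A)\|_{3/2}\lesssim{}&\|u-\tilde u\|_p\big(\|\nabla(u+\tilde u)\|_q+\|(|u|+|\tilde u|)A\|_q\big)\\
&+\|\tilde u\|_6^2\|A-\tilde A\|_3 .
\end{split}
\end{equation}
Moreover, for $s\ge0$ and $1<p<\infty$,
\begin{equation}\label{Jcurl}
\|\PP J\|_{W^{s+1,p}}\lesssim\|J\|_p+\|\nabla\bar u\times\nabla u\|_{W^{s,p}}+\|\nabla(|u|^2A)\|_{W^{s,p}} .
\end{equation}
\end{lemma}

\begin{proof}
We have $J=2\IM(\bar u\nabla u)-2|u|^2A$ and
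\[
\IM(\bar u\nabla u)-\IM(\bar{\tilde u}\nabla\tilde u)=\IM\big(\overline{(u-\tilde u)}\,\nabla(u+\tilde u)\big)+\nabla\IM(\bar{\tilde u}u).
\]
Since $\PP$ annihilates gradients and is bounded on $L^{3/2}$, H\"older's inequality gives \eqref{Jdiff}. For \eqref{Jcurl}, note that $\nabla\PP J=\nabla\curl(-\Delta)^{-1}\curl J$ is a combination of Riesz transforms of $\curl J$, and that $\curl\IM(\bar u\nabla u)=\IM(\nabla\bar u\times\nabla u)$.
\end{proof}

Finally, put $g(\zeta)=|\zeta|^{\gamma-1}\zeta$ and
\[
\cN(u)=\phi(u)u+g(u),\qquad F(u,A)=2iA\cdot\nabla u+|A|^2u+\cN(u).
\]
For solenoidal $A,\tilde A\in H^1$ and $f\in H^2$, we have $-\Delta f+F(f,A)=-\Delta_Af+\cN(f)$, $\langle\Delta_Af,if\rangle=0$, and
\begin{equation}\label{DA}
\begin{gathered}
(\Delta_{\tilde A}-\Delta_A)f=(A-\tilde A)\cdot(2i\nabla+A+\tilde A)f,\\
\|(\Delta_{\tilde A}-\Delta_A)f\|_2\lesssim\|A-\tilde A\|_3\,(1+\|A+\tilde A\|_6)\,\|f\|_{H^2}.
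\end{gathered}
\end{equation}
The derivative of $\cN$ is
\[
\cN'(u)w=\phi(u)w+2u(-\Delta)^{-1}\RE(\bar uw)+g'(u)w .
\]
Recall that $g\in C^1$, and that $(-\Delta)^{-1}$ maps $L^{6/5}$ to $\dot H^1\subset L^6$ and $L^1\cap L^2$ to $L^\infty$. Hence the map $u\mapsto\cN'(u)$, with values in the real-linear operators on $L^2$, is bounded and uniformly continuous on bounded subsets of $L^2\cap L^\infty$. In particular, $F:H^{7/4}\times H^1\to L^2$ is Lipschitz on bounded sets.

\section{A priori estimates}\label{sec:apriori}

From now on $1<\gamma\le3$ and $\frac43\le\sigma<3$. For $k\in\N$, let $\Pi_k$ be the orthogonal projection of $L^2$ onto the functions with spectrum in $\{|\xi|\le k\}$. Given data in $M^{2,\sigma}$, we consider the truncated system
\begin{equation}\label{MSk}
\begin{cases}
i\d_tu=-\Delta u+\Pi_kF(u,A),\qquad\square A=\PP J(u,A),\\
(u,A,\d_tA)(0)=(\Pi_ku_0,A_0,A_1).
\end{cases}
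\end{equation}

\begin{lemma}\label{le:trunc}
System \eqref{MSk} has a solution with $u\in C^2([0,\infty);\Pi_kL^2)$ and $(A,\d_tA)\in C([0,\infty);\Sigma^\sigma)$. It conserves $\mathcal Q$ and $\mathcal E$, and
\begin{equation}\label{H1}
\|u\|_{H^1}+\|\nabla_Au\|_2+\|\nabla A\|_2+\|A\|_6+\|\nabla\phi\|_2+\|\phi\|_6\lesssim1 .
\end{equation}
The function $v=\d_tu$ satisfies
\begin{equation}\label{eqv}
i\d_tv=\Pi_k(-\Delta_Av+G),\qquad G=2i\d_tA\cdot\nabla_Au+\cN'(u)v .
\end{equation}
\end{lemma}

\begin{proof}
All Sobolev norms $H^r$ are equivalent on $\Pi_kL^2$. So $(u,A)\mapsto(\Pi_kF,\PP J)$ maps $\Pi_kL^2\times H^\sigma$ to itself and is Lipschitz on bounded sets, and Picard iteration gives a local solution. The charge is conserved because $\langle-\Delta_Au+\cN(u),iu\rangle=0$. Hence $\|\PP J\|_{H^\sigma}\le C_k(1+\|A\|_{H^\sigma})$, and the solution is global by \eqref{W0} and Gr\"onwall's lemma.

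Since $g\in C^1$ and $H^{4/3}\cdot H^{1/3}\subset L^2$, the function $t\mapsto F(u,A)$ is $C^1$ in $L^2$. Thus $u$ is $C^2$, and differentiation gives \eqref{eqv}. As $\Pi_kv=v$ and $\PP\d_tA=\d_tA$,
\[
\frac{d\mathcal E}{dt}=2\langle-\Delta_Au+\cN(u),v\rangle-\langle J,\d_tA\rangle+\langle\PP J,\d_tA\rangle=2\langle iv,v\rangle=0 .
\]
Now \eqref{H1} follows from Sobolev's inequality and
\[
\|\nabla u\|_2\le\|\nabla_Au\|_2+\|A\|_6\|u\|_3\lesssim1+\|\nabla u\|_2^{1/2}.\qedhere
\]
\end{proof}

Until the end of Section \ref{sec:growth}, $(u,A)$ denotes this solution. We set
\[
z(t)=1+\|u(t)\|_{W^{1,6}},\qquad y(t)=1+\|u(t)\|_{H^2},\qquad Y(t)=\max_{[0,t]}y,
\]
so that $z\lesssim y$. By \eqref{H1}, H\"older's inequality and the Gagliardo--Nirenberg inequality $\|u\|_\infty^2\lesssim\|u\|_6\|\nabla u\|_6$,
\begin{equation}\label{GN}
\|u\|_\infty+\|\nabla u\|_3\lesssim z^{1/2},\qquad\|\nabla u\|_4^2\lesssim z^{3/2},\qquad\|\nabla_Au\|_6\lesssim z .
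\end{equation}
Since $|g(u)|\le|u|+|u|^3$, \eqref{H1} also bounds $|A|^2u+\cN(u)$ in $L^2$. Therefore
\begin{equation}\label{F}
\|F\|_2\lesssim1+\|A\cdot\nabla u\|_2\lesssim\min\{1+\|A\|_\infty,\ z^{1/2}\}.
\end{equation}

\begin{lemma}\label{le:current}
At every time,
\begin{gather}
\|\PP J\|_{W^{1,3/2}}\lesssim z,\qquad\|\PP J\|_{W^{2/3,3/2}}\lesssim z^{2/3},\qquad\|\PP J\|_{H^1}\lesssim z^{3/2},\label{J1}\\
\|\PP J\|_{W^{2/5,3/2}}\lesssim1+\|u\|_{W^{1/2,6}}.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H1} and \eqref{GN} we have $\|J\|_{3/2}\lesssim1$, $\|J\|_2\lesssim z^{1/2}$ and
\[
\|\nabla(|u|^2A)\|_p\lesssim\|u\|_q\big(\|\nabla u\|_3\|A\|_6+\|u\|_\infty\|\nabla A\|_2\big)\lesssim z
\]
for $(p,q)=(\frac32,6)$ and $(p,q)=(2,\infty)$. So \eqref{Jcurl} and \eqref{GN} give the first and third bounds in \eqref{J1}. The second follows by interpolating the first with $\|\PP J\|_{3/2}\lesssim1$.

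The spectrum of $J(S_\lambda u,S_\lambda A)$ lies in $\{|\xi|\le6\lambda\}$, so $P_{16\lambda}$ annihilates it. Applying \eqref{Jdiff} with $(\tilde u,\tilde A)=(S_\lambda u,S_\lambda A)$ and $(p,q)=(6,2)$, we get
\[
\|P_{16\lambda}\PP J\|_{3/2}\lesssim\|u-S_\lambda u\|_6+\|A-S_\lambda A\|_3\lesssim\lambda^{-1/2}\big(\|u\|_{W^{1/2,6}}+\|\nabla A\|_2\big).
\]
Multiply by $\lambda^{2/5}$ and sum over $\lambda$. The remaining low frequencies are controlled by $\|J\|_{3/2}$, and \eqref{J2} follows.
\end{proof}

The next proposition contains all the dispersive information needed for the $H^2$ bound.

\begin{proposition}\label{pr:disp}
For every interval $I=[t_0,t_1]\subset[0,T]$,
\begin{equation}\label{disp}
\int_Iz^2\,dt\lesssim_T1+|I|^{1/2}Y(t_1),\qquad\|\d_tA\|_{L^2(I;L^3)}\lesssim_TY(t_1)^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
The quantity $X=1+\|F\|_{L^2_TL^2}$ is finite. Use \eqref{F}, then \eqref{W1} and \eqref{J2}, and finally Lemma \ref{le:KT} with $(s,a,b)=(\frac12,1,0)$ together with \eqref{H1}. This gives
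\[
X\lesssim_T1+\|A\|_{L^2_TL^\infty}\lesssim_T1+\|u\|_{L^2_TW^{1/2,6}}\lesssim_TX^{1/2}.
\]
Hence $X\lesssim_T1$. The first bound in \eqref{disp} is now Lemma \ref{le:KT} with $(s,a,b)=(1,2,0)$. For the second, apply \eqref{W2} and \eqref{J1} on $[0,t_1]$:
\[
\|\d_tA\|_{L^2_{t_1}L^3}\lesssim_T1+\|z\|_{L^2(0,t_1)}^{2/3}\lesssim_TY(t_1)^{1/3}.\qedhere
\]
\end{proof}

The top norm of $A$ is controlled by that of $u$, and crude estimates suffice for this.

\begin{proposition}\label{pr:A}
There is $\tau>\sigma-1$, depending only on $\sigma$, such that
\[
\|\PP J\|_{L^2_TH^\tau}+\|(A,\d_tA)\|_{C_T\Sigma^\sigma}\lesssim_TY(T)^4 .
\]
\end{proposition}

\begin{proof}
By \eqref{W0} it suffices to bound the first term. Write $Y=Y(T)$. By \eqref{J1} we have $\|\PP J\|_{H^1}\lesssim Y^2$, so for $\sigma<2$ we may take $\tau=1$.

Let $\sigma\ge2$. Then \eqref{W0} gives $\|A\|_{C_TH^2}\lesssim_TY^2$. Multiplication by $H^2$ functions is bounded on $H^1$ and on $H^2$, and
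\[
\|\nabla\cN(u)\|_2\lesssim\|\nabla\phi\|_2\|u\|_\infty+\|\phi\|_6\|\nabla u\|_3+(1+\|u\|_\infty^2)\|\nabla u\|_2\lesssim Y .
\]
Therefore $\||u|^2A\|_{C_TH^2}\lesssim_TY^4$ and $\|F\|_{C_TH^1}\lesssim_TY^5$. Lemma \ref{le:KT} with $(s,a,b)=(\frac32,2,1)$ yields $\|u\|_{L^2_TW^{3/2,6}}\lesssim_TY^3$.

Choose $p\in[6,\infty)$ with $\tau:=2-\frac3p>\sigma-1$, and let $\frac1q=\frac12+\frac1p$. Since $W^{1,q}\subset H^{\tau-1}$ and $W^{1/2,6}\subset L^p$,
\[
\|\nabla\bar u\times\nabla u\|_{L^2_TH^{\tau-1}}\lesssim\|\nabla u\|_{C_TH^1}\|\nabla u\|_{L^2_TL^p}\lesssim_TY^4 .
\]
We conclude by \eqref{Jcurl}.
\end{proof}

\section{Growth of the Sobolev norms}\label{sec:growth}

If $\gamma<3$, let $0<\eps\le1$ and $\Lambda=\eps^{-\kappa}$. If $\gamma=3$, let $\eps=\Lambda=1$. Define
\[
g_\eps(\zeta)=(\delta^2+|\zeta|^2)^{(\gamma-1)/2}\zeta,\qquad\delta=\eps^{1/(\gamma-1)} .
\]
This map is the gradient of a smooth real function on $\R^2$, so $g_\eps'(\zeta)$ is symmetric. Uniformly in $\eps$,
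\begin{equation}\label{geps}
\begin{gathered}
|g_\eps(\zeta)|\lesssim|\zeta|+|\zeta|^3,\qquad|g_\eps'(\zeta)|\lesssim1+|\zeta|^2,\\
|g'(\zeta)-g_\eps'(\zeta)|\lesssim\eps,\qquad|g_\eps''(\zeta)|\lesssim\Lambda+\eps|\zeta| .
\end{gathered}
\end{equation}
The first two bounds are clear. For the third, note that $g_\eps(\zeta)=\delta^\gamma g_1(\zeta/\delta)$, and that $g'-g_1'$ is bounded, being continuous and $O(|\zeta|^{\gamma-3})$ at infinity. For the fourth, start from $|g_\eps''(\zeta)|\lesssim(\delta+|\zeta|)^{\gamma-2}$. If $\gamma\le2$, this is at most $\delta^{-1}=\Lambda$. If $\gamma>2$, use $r^{\gamma-2}\le\Lambda+\eps r$ for $r=1+|\zeta|$, which is checked separately for $r\le\Lambda$ and $r\ge\Lambda$.

With $v=\d_tu$, our modified energy is
\[
\cH=\|v\|_2^2+\langle g_\eps(u),\Delta u\rangle .
\]

\begin{lemma}\label{le:H}
We have $|\cH|\lesssim y^2\lesssim1+|\cH|$ and
\begin{equation}\label{dH}
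\Big|\frac{d\cH}{dt}\Big|\lesssim y\Big(\|\d_tA\|_3\,z+\Lambda z^{3/2}+\eps(y+z^2)\Big).
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $\Delta u=-iv+\Pi_kF$, and $\|F\|_2\lesssim y^{1/2}$ by \eqref{F}. Moreover $\|g_\eps(u)\|_2\lesssim1$ by \eqref{H1}. Hence $\|v\|_2\lesssim y$ and $\cH=\|\Delta u\|_2^2+O(y^{3/2})$, which proves the first claim.

Put $K=2i\d_tA\cdot\nabla_Au+u\,\d_t\phi$, so that $G=K+\phi v+g'(u)v$ in \eqref{eqv}. Then
\[
\frac d{dt}\|v\|_2^2=2\langle K+g'(u)v,iv\rangle .
\]
Next, $\Delta g_\eps(u)=g_\eps'(u)\Delta u+Q$, where $Q=\sum_jg_\eps''(u)[\d_ju,\d_ju]$. By the symmetry of $g_\eps'$,
\[
\frac d{dt}\langle g_\eps(u),\Delta u\rangle=\langle g_\eps'(u)v,\Delta u\rangle+\langle\Delta g_\eps(u),v\rangle=2\langle g_\eps'(u)v,\Delta u\rangle+\langle Q,v\rangle .
\]
Substituting $\Delta u=-iv+\Pi_kF$ and adding the two identities, we find
\begin{equation}\label{identity}
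\frac{d\cH}{dt}=2\langle K,iv\rangle+2\langle(g'-g_\eps')(u)v,iv\rangle+2\langle g_\eps'(u)v,\Pi_kF\rangle+\langle Q,v\rangle .
\end{equation}

To bound $K$, observe that
\[
-\Delta\d_t\phi=\d_t|u|^2=-2\diver\IM(\bar u\nabla u)+2\IM(\bar u\,\Pi_kF).
\]
Thus $\|\d_t\phi\|_6\lesssim\|u\|_6\|\nabla u\|_3+\|u\|_3\|F\|_2\lesssim z^{1/2}$. From \eqref{H1}, \eqref{GN}, \eqref{F} and \eqref{geps} we now get
\begin{gather*}
\|K\|_2\lesssim\|\d_tA\|_3\,z+z^{1/2},\qquad\|(g'-g_\eps')(u)v\|_2\lesssim\eps y,\qquad\|g_\eps'(u)\|_\infty\|F\|_2\lesssim z^{3/2},\\
\|Q\|_2\lesssim\Lambda\|\nabla u\|_4^2+\eps\|u\|_6\|\nabla u\|_6^2\lesssim\Lambda z^{3/2}+\eps z^2 .
\end{gather*}
Inserting these bounds in \eqref{identity} gives \eqref{dH}.
\end{proof}

\begin{proposition}\label{pr:growth}
The solutions of \eqref{MSk} satisfy \eqref{growth}, with constants independent of $k$.
\end{proposition}

\begin{proof}
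Let $I=[t_0,t_1]\subset[0,T]$, $Y_0=Y(t_0)$ and $Y_1=Y(t_1)$. Proposition \ref{pr:disp} and H\"older's inequality give
\[
\int_I\|\d_tA\|_3\,z\,dt+\int_Iz^{3/2}\,dt\lesssim_TY_1^{5/6},\qquad\int_I(y+z^2)\,dt\lesssim_T1+|I|^{1/2}Y_1 .
\]
Integrating \eqref{dH}, we obtain $Y_1^2\lesssim_TY_0^2+\Lambda Y_1^{11/6}+\eps|I|^{1/2}Y_1^2$. Since $Y_0\le Y_1$, there is $C_T=C(1+T)^n\ge1$, independent of $\eps$, $I$ and $k$, such that
\[
Y_1\le C_T\big(Y_0+\Lambda Y_1^{5/6}+\eps|I|^{1/2}Y_1\big).
\]
Consequently,
\begin{equation}\label{step}
2C_T\,\eps\,|I|^{1/2}\le1\quad\Longrightarrow\quad Y_1\le\max\big\{4C_TY_0,\ (4C_T\Lambda)^6\big\}.
\end{equation}

If $\gamma<3$, take $I=[0,T]$ and $\eps^{-1}=2C_T(1+T)^{1/2}$. Since $Y(0)\lesssim1$ and $\kappa\ge1$, we get $Y(T)\lesssim(1+T)^{n'\kappa}$ with $n'$ absolute.

If $\gamma=3$, then $\eps=\Lambda=1$. Cut $[0,T]$ into at most $1+4TC_T^2$ intervals of length at most $(2C_T)^{-2}$. By \eqref{step}, $Y$ grows by a factor of at most $(4C_T)^6$ on each of them. Hence $Y(T)\le\exp(C(1+T)^{n'})$ with $n'$ absolute.

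In both cases Proposition \ref{pr:A} gives \eqref{growth} for a large enough absolute $N$.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

It remains to let $k\to\infty$. In this section constants may also depend on $T$ and on a bound for the solutions in $M^{2,\sigma}$. We set $\Pi_\infty=\mathrm{Id}$, so that \eqref{MSk} with $k=\infty$ is \eqref{MS}. We begin with a difference estimate in a weak norm.

\begin{lemma}\label{le:diff}
Let $1\le k\le l\le\infty$. Let $(u,A)$ and $(\tilde u,\tilde A)$ solve \eqref{MSk} with parameters $k$ and $l$ respectively, and suppose that $(u,A,\d_tA)$ and $(\tilde u,\tilde A,\d_t\tilde A)$ belong to $C_TM^{2,\sigma}$. Let $d(t)$ be their distance in $M^{0,1/2}$ at time $t$. Then $\max_{[0,T]}d\lesssim d(0)+k^{-1}$.
\end{lemma}

\begin{proof}
Write $\tilde F=F(\tilde u,\tilde A)$. The difference $w=u-\tilde u$ belongs to $C_TH^2\cap C^1([0,T];L^2)$ and satisfies
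\[
i\d_tw=-\Delta_Aw+\big[(\Delta_{\tilde A}-\Delta_A)\tilde u+\cN(u)-\cN(\tilde u)\big]+\big[(1-\Pi_l)\tilde F-(1-\Pi_k)F\big].
\]
By \eqref{DA} and $H^{1/2}\subset L^3$, the first bracket is $O(d)$ in $L^2$. The scalar product of the second with $iw$ is $O(k^{-2})$, because $\|(1-\Pi_k)w\|_2\le k^{-2}\|w\|_{H^2}$. Hence $\frac d{dt}\|w\|_2^2\lesssim d^2+k^{-2}$.

Next, $L^{3/2}\subset H^{-1/2}$, so \eqref{Jdiff} with $(p,q)=(2,6)$ gives $\|\PP J(u,A)-\PP J(\tilde u,\tilde A)\|_{H^{-1/2}}\lesssim d$. Using \eqref{W0} with $s=\frac12$, we arrive at
\[
d(t)^2\lesssim d(0)^2+k^{-2}+\int_0^td(t')^2\,dt',
\]
and Gr\"onwall's lemma applies.
\end{proof}

\begin{proposition}\label{pr:conv}
Let $U_j\to U$ in $M^{2,\sigma}$, and let $k_j\in\N$ tend to infinity. Let $(u_j,A_j)$ solve \eqref{MSk} with parameter $k_j$ and data $U_j$. Then, for every $T$, the sequence $(u_j,A_j,\d_tA_j)$ converges in $C_TM^{2,\sigma}$ to a solution of \eqref{MS} with data $U$.
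\end{proposition}

\begin{proof}
We abbreviate $\Pi_{k_j}$ to $\Pi_j$, and write $F_j,J_j,v_j,G_j$ for the quantities attached to $(u_j,A_j)$.

\emph{Step 1: the limit.} By Proposition \ref{pr:growth} the sequence is bounded in $C_TM^{2,\sigma}$, and by Lemma \ref{le:diff} it is Cauchy in $C_TM^{0,1/2}$. As $T$ is arbitrary, the limit $(u,A,\d_tA)$ is defined for all $t\ge0$. The function $u$ is bounded in $H^2$ on $[0,T]$, and by interpolation $(u_j,A_j)\to(u,A)$ in $C_T(H^{7/4}\times H^1)$. Hence $\Pi_jF_j\to F(u,A)$ in $C_TL^2$ and, by \eqref{Jdiff}, $\PP J_j\to\PP J(u,A)$ in $C_TL^{3/2}$. So $(u,A)$ solves \eqref{MS} with data $U$.

By Proposition \ref{pr:A} and \eqref{J1}, $\PP J_j$ is bounded in $L^2_TH^\tau$ and in $L^2_TW^{1,3/2}$. By interpolation it converges in $L^2_TH^{\sigma-1}$ and in $L^2_TW^{2/3,3/2}$. Lemma \ref{le:wave} now gives
\begin{equation}\label{convA}
(A_j,\d_tA_j)\to(A,\d_tA)\ \text{ in }C_T\Sigma^\sigma,\qquad\d_tA_j\to\d_tA\ \text{ in }L^2_TL^3 .
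\end{equation}

Let $v=\d_tu=i\Delta u-iF$. This function is weakly continuous in $L^2$. Moreover $v_j(t)\rightharpoonup v(t)$ for every $t$, and $v_j(0)\to v(0)$ strongly. The equations give
\begin{equation}\label{elliptic}
\|u_j-u\|_{H^2}\lesssim\|v_j-v\|_2+o(1),\qquad\text{uniformly on }[0,T].
\end{equation}
It therefore suffices to prove that $(v_j)$ is Cauchy in $C_TL^2$.

\emph{Step 2: the source terms.} Define $G$ from $(u,A)$ as in \eqref{eqv}. By \eqref{convA}, $G_j$ is bounded in $L^2_TL^2$, so \eqref{eqv} gives $\|v_j(t)\|_2\le\|v_j(0)\|_2+Ct^{1/2}$. This inequality passes to the limit $v$. Together with weak continuity, it shows that
\begin{equation}\label{v0}
v(t)\to v(0)\ \text{ strongly in $L^2$ as }t\to0 .
\end{equation}
Next, write
\[
\begin{split}
G_j-G={}&2i\d_t(A_j-A)\cdot\nabla_{A_j}u_j+2i\d_tA\cdot(\nabla_{A_j}u_j-\nabla_Au)\\
&+(\cN'(u_j)-\cN'(u))v+\cN'(u_j)(v_j-v).
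\end{split}
\]
Estimate the first two products in $L^3\times L^6$, using \eqref{convA} and \eqref{elliptic}. For the last two, use the continuity and boundedness of $\cN'$. We obtain
\begin{equation}\label{GjG}
\|G_j-G\|_2\le b\,\|v_j-v\|_2+r_j,
\end{equation}
where $b=C(1+\|\d_tA\|_3)\in L^2(0,T)$ and $r_j\to0$ in $L^1(0,T)$.

\emph{Step 3: smoothing in time.} For $0<h<1$ let $v^h=(u(\cdot+h)-u)/h$. Unlike $v$, this function belongs to $L^\infty_TH^2$, and it is Lipschitz in time with values in $L^2$. By \eqref{DA} it satisfies $i\d_tv^h=-\Delta_Av^h+G^h$, where
\[
G^h=\frac{A(\cdot+h)-A}h\cdot\big(2i\nabla+A(\cdot+h)+A\big)u(\cdot+h)+\frac{\cN(u(\cdot+h))-\cN(u)}h .
\]
Let $h\to0$. Translations are continuous in $L^2$ of time, so $v^h\to v$ in $L^2_TL^2$, and the two factors of the first product converge to $\d_tA$ in $L^2_TL^3$ and to $2i\nabla_Au$ in $L^2_TL^6$. Since $u\in C_{T+1}H^{7/4}$, the last term differs from $\cN'(u)v^h$ by $o(1)$ in $L^\infty_TL^2$. Combining this with \eqref{v0}, we get
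\[
\eta(h):=\|v^h(0)-v(0)\|_2+\|v^h-v\|_{L^2_TL^2}+\|G^h-G\|_{L^1_TL^2}\longrightarrow0 .
\]

\emph{Step 4: comparison.} Fix $h$. The function $w=v_j-\Pi_jv^h$ satisfies $w=\Pi_jw$ and
\[
i\d_tw=\Pi_j\big(-\Delta_{A_j}w+G_j-G^h+e_j\big),\qquad e_j=\Delta_Av^h-\Delta_{A_j}\Pi_jv^h .
\]
Therefore $\|w(t)\|_2\le\|w(0)\|_2+\int_0^t\|G_j-G^h+e_j\|_2\,dt'$. As $j\to\infty$, we have $\Pi_jv^h\to v^h$ in $C_TL^2$ and in $L^1_TH^2$. By \eqref{DA}, it follows that $e_j\to0$ in $L^1_TL^2$. Using \eqref{GjG}, we find
\[
\|(v_j-v^h)(t)\|_2\le C\eta(h)+o(1)+\int_0^tb\,\|v_j-v^h\|_2\,dt',\qquad0\le t\le T,
\]
where $C$ and $b$ do not depend on $h$, and $o(1)\to0$ as $j\to\infty$. Gr\"onwall's lemma gives $\limsup_j\|v_j-v^h\|_{C_TL^2}\lesssim\eta(h)$. Since $\eta(h)\to0$, the sequence $(v_j)$ is Cauchy in $C_TL^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:conv}, applied with $U_j=(u_0,A_0,A_1)$ and $k_j=j$, gives a solution in $C([0,\infty);M^{2,\sigma})$. Lemma \ref{le:diff} with $k=l=\infty$ gives uniqueness. The conservation laws of Lemma \ref{le:trunc} and the bounds of Proposition \ref{pr:growth} pass to the strong limit, which proves (ii) and (iii).

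For (i), fix $T$ and let $U_j\to U$ in $M^{2,\sigma}$. By the construction just given, we can choose $k_j\ge j$ so that the solutions of \eqref{MS} and of \eqref{MSk} with data $U_j$ and $k=k_j$ are within $1/j$ of each other in $C_TM^{2,\sigma}$. By Proposition \ref{pr:conv} and uniqueness, the truncated solutions converge to the solution of \eqref{MS} with data $U$. Hence so do the exact ones.
\end{proof}

\end{document}
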